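\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf On the Stanley--Zanello bound for differential posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, directly from the axioms, of the theorem of Stanley and
Zanello that the rank function of an $r$-differential poset satisfies
$p_n\gg n^ae^{2\sqrt{rn}}$ for some constant $a$. One matrix identity shows that
the elements of rank $n$ cover, on average, at most $\sqrt{rn}$ elements. This
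forces the number of cover relations to grow by a factor of at least
$1+\sqrt{r/n}$ from one rank to the next, and the theorem follows by multiplying
these factors. The argument needs no enumeration of chains or walks, no
generating functions, and no saddle point estimates. We also show that it allows
$a=-1/2$ for every $r$, and we close with two questions.
\end{abstract}

\section{Introduction}

Differential posets were defined by Stanley \cite{St} in 1988, to isolate the
local rules behind many enumerative properties of the \emph{Young lattice} $Y$.
The standard $r$-differential posets are the Cartesian power $Y^r$ and the
\emph{Fibonacci poset} $Z(r)$. The rank function $p_n$ of an arbitrary
$r$-differential poset is weakly increasing \cite{St}, and is at most that of
$Z(r)$ by a theorem of Byrnes \cite{B}. Miller \cite{Mil} proved that it is
strictly increasing from rank one on, and Gaetz and Venkataramana \cite{GV}
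obtained larger gaps between consecutive ranks.

This note concerns the asymptotic lower bound of Stanley and Zanello
\cite[Theorem~13]{SZ}, namely that
\begin{equation}\label{sz}
p_n\gg n^ae^{2\sqrt{rn}}
\end{equation}
for some constant $a$. (Here $f(n)\gg g(n)$ means that $g(n)=O(f(n))$.) For
comparison, the rank function of $Y^r$ grows like $e^{\pi\sqrt{2rn/3}}$, up to a
power of $n$.

The proof in \cite{SZ} evaluates the sum of the squares of the numbers of covers
in a given rank, by enumerating three kinds of Hasse walks. It then uses the
Cauchy--Schwarz inequality to compare this sum with the numbers $e(x)$ of
saturated chains from the least element to $x$. The conclusion comes from two
formulas of \cite{St},
\[
\sum_{x\in P_n}e(x)^2=r^nn!
\qquad\text{and}\qquad
\sum_{n\geq 0}\Big(\sum_{x\in P_n}e(x)\Big)\frac{q^n}{n!}=e^{rq+rq^2/2},
\]
together with a saddle point estimate for the coefficients of the last series.
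One can bypass the Hasse walks by applying Cauchy--Schwarz to the $e(x)$ alone,
which gives $p_n\geq (\sum_{x\in P_n} e(x))^2/(r^nn!)$. For $Y$, this is a known
character-theoretic bound on the partition function; see Mar\'oti \cite{Ma} for
elementary bounds of this kind. That is the shortest route to (\ref{sz}) that we
know from earlier ideas, but it still requires both formulas and the estimate of
the coefficients.

Our proof uses none of these three ingredients. We look only at the number of
cover relations between two consecutive ranks, and show that it satisfies a
first order recursive inequality. The term $2\sqrt{rn}$ then appears simply as
the sum $\sum_{k<n}\sqrt{r/k}$. The facts about differential posets that we use
are due to Stanley \cite{St}, and are reproved here in a few lines. Bounding the
average degree of a graph by its largest eigenvalue is a standard device, going
back to Collatz and Sinogowitz \cite{CS}. What is new, as far as we know, is the
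observation that together they yield a recursion implying (\ref{sz}).

The whole proof is in Section~\ref{growth}. Section~\ref{exponent} sharpens the
value of $a$, and Section~\ref{open} poses two questions. We need only the
following definition.

\begin{definition}\label{diff}
Fix an integer $r\geq 1$. A locally finite graded poset
$P=\bigcup_{n\geq 0}P_n$ with a least element is \emph{$r$-differential} when:
\begin{enumerate}
\item[(i)] any two distinct elements have as many common upper covers as common
lower covers; and
\item[(ii)] every element has exactly $r$ more upper covers than lower covers.
\end{enumerate}
\end{definition}

By (ii) and induction, each rank $P_n$ is finite and nonempty. We write
$p_n=|P_n|$, so that $p_0=1$ and $p_1=r$.

\section{The lower bound on $p_n$}\label{growth}

In this section we prove (\ref{sz}), with explicit constants and for all
$n\geq 1$. Let $P$ be an $r$-differential poset, and let $m_n$ be the number of
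cover relations between $P_{n-1}$ and $P_n$. Thus $m_1=r$.

Recall that the operator norm of a real matrix $A$ satisfies
$\|Av\|\leq\|A\|\,\|v\|$ for the Euclidean norm on vectors, and that $\|A\|^2$
is the largest eigenvalue of both $AA^T$ and $A^TA$. The three parts of our only
lemma come from taking the trace, the rank and the largest eigenvalue in one
identity.

\begin{lemma}\label{key}
For any $r$-differential poset and any $n\geq 1$, we have:
\begin{enumerate}
\item[(a)] $m_{n+1}=m_n+rp_n$;
\item[(b)] $p_{n-1}\leq p_n$;
\item[(c)] $m_n\leq \sqrt{rn\,p_{n-1}p_n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A_n$ be the matrix with rows indexed by $P_{n-1}$ and columns by $P_n$,
whose $(x,y)$ entry is $1$ if $y$ covers $x$, and $0$ otherwise. For
$x,y\in P_n$, the $(x,y)$ entry of $A_{n+1}A_{n+1}^T$ counts the common upper
covers of $x$ and $y$, while that of $A_n^TA_n$ counts their common lower
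covers. Hence Definition~\ref{diff} says that
\begin{equation}\label{id}
A_{n+1}A_{n+1}^T=A_n^TA_n+rI .
\end{equation}

(a). Take traces in (\ref{id}). For a matrix $A$ of zeros and ones, the trace of
$AA^T$ or of $A^TA$ is the number of ones in $A$.

(b). The right side of (\ref{id}) is positive definite. Thus $A_{n+1}$ has rank
$p_n$, which gives $p_n\leq p_{n+1}$. Also, $p_0=1\leq p_1$.

(c). Taking largest eigenvalues in (\ref{id}) gives
$\|A_{n+1}\|^2=\|A_n\|^2+r$. Since $A_1$ is a row of $r$ ones, $\|A_1\|^2=r$,
and so $\|A_n\|^2=rn$. If $u$ and $v$ are the all-ones vectors indexed by
$P_{n-1}$ and $P_n$, then
\[
m_n=u^TA_nv\leq \|A_n\|\,\|u\|\,\|v\|=\sqrt{rn\,p_{n-1}p_n}. \qedhere
\]
\end{proof}

\begin{theorem}\label{main}
For any $r$-differential poset and any $n\geq 1$,
\[
p_n\;\geq\;\sqrt{\frac rn}\;\prod_{k=1}^{n-1}\left(1+\sqrt{\frac rk}\,\right)
\;\geq\; C\,n^{-(r+1)/2}\,e^{2\sqrt{rn}},
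\]
where $C=\sqrt r\,e^{-2\sqrt r-r/2}$. In particular, \eqref{sz} holds.
\end{theorem}

\begin{proof}
By parts (b) and (c) of Lemma~\ref{key}, for all $k\geq 1$ we have
\begin{equation}\label{avg}
p_k\geq \frac{m_k}{\sqrt{rk}}.
\end{equation}
Therefore, by part (a),
\[
m_{k+1}=m_k+rp_k\geq \left(1+\sqrt{\frac rk}\,\right)m_k .
\]
Iterating from $m_1=r$, and then using (\ref{avg}) for $k=n$, proves the first
inequality. The second follows because $\log(1+t)\geq t-t^2/2$ for $t\geq 0$, so
that
\[
\sum_{k=1}^{n-1}\log\left(1+\sqrt{\frac rk}\,\right)
\geq \sqrt r\sum_{k=1}^{n-1}\frac1{\sqrt k}-\frac r2\sum_{k=1}^{n-1}\frac1k
\geq \sqrt r\,(2\sqrt n-2)-\frac r2(1+\log n). \qedhere
\]
\end{proof}

\begin{remark}
Identity (\ref{id}) is Stanley's relation $DU-UD=rI$. Parts (a) and (b) of
Lemma~\ref{key} follow from Theorem~3.2 and Corollary~4.3 of \cite{St},
respectively; for (a), see also \cite[Section~2]{SZ}. The value $\|A_n\|^2=rn$
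is the top of the spectrum determined in \cite[Section~4]{St}.
\end{remark}

\section{The exponent $a$}\label{exponent}

The statement in \cite{SZ} leaves $a$ unspecified, but its proof gives $a=-3/2$
for every $r$, and the shortcut mentioned in the introduction gives $a=-1/2$. We
show here that Lemma~\ref{key} also gives the latter value, if we advance two
ranks at a time.

\begin{proposition}\label{half}
For any $r$-differential poset, $p_n\gg n^{-1/2}e^{2\sqrt{rn}}$.
\end{proposition}

\begin{proof}
By parts (a) and (c) of Lemma~\ref{key}, for $n\geq 2$ we have
\[
m_{n+1}-m_{n-1}=r(p_{n-1}+p_n)\geq 2r\sqrt{p_{n-1}p_n}\geq 2\sqrt{r/n}\;m_n .
\]
Define $\theta_k>0$ by $\sinh\theta_k=\sqrt{r/k}$, and set
$g_n=e^{\theta_1+\dots+\theta_n}$. Since the $\theta_k$ decrease, $g_n$
satisfies the opposite inequality:
\[
g_{n+1}-g_{n-1}=(e^{\theta_{n+1}}-e^{-\theta_n})\,g_n
\leq (2\sinh\theta_n)\,g_n=2\sqrt{r/n}\;g_n .
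\]
Choose $c>0$ so that $m_n\geq cg_n$ for $n=1,2$. By induction, the same then
holds for all $n$. Finally, $\theta_k=\sqrt{r/k}+O(k^{-3/2})$, whence
$\log g_n=2\sqrt{rn}+O(1)$. The result now follows from (\ref{avg}).
\end{proof}

\section{Open problems}\label{open}

Stanley \cite{St} asked whether $Y^r$ minimizes every $p_n$ among
$r$-differential posets (see also \cite[Question~17]{SZ}). Dai, Deng, Shi, Wu
and Yang \cite{DDSWY} recently gave a negative answer for each $r\geq 3$. Their
examples fall below $Y^r$ in rank four, which does not settle the asymptotic
form of the problem.

\begin{question}\label{q1}
Does every $r$-differential poset satisfy
$\log p_n\geq (\pi\sqrt{2/3}-o(1))\sqrt{rn}$?
\end{question}

Inequality (\ref{avg}) says that $m_n/p_n$, the average number of elements
covered by an element of rank $n$, is at most $\sqrt{rn}$. By the proof of
Theorem~\ref{main}, a positive answer to Question~\ref{q1} would follow if this
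bound could be lowered to $(\sqrt6/\pi+o(1))\sqrt{rn}$.

Even (\ref{avg}) holds only on average, since $Z(r)$ has an element of rank $2k$
covering $rk$ elements. As our proof of it relies on linear algebra, we also
ask:

\begin{question}
Can the inequality $m_n\leq\sqrt{rn}\,p_n$ be proved by a purely combinatorial
argument?
\end{question}

\end{document}
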